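\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Zero-size limits of the Dirac field in Riemann-Cartan spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which point particles are limits of exact solutions of the
classical Dirac equation in a background with curvature and torsion. If the
energy norm of the solutions is bounded, the particle is spinless and moves on
a geodesic. This extends to fields of other spins. If only the charge is
bounded, the spin can survive, but the world line is still a geodesic and the
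spin is parallel transported. With no bound, every solution of the single-pole
equations occurs, including the non-geodesic ones. In fact, every solution of
the conservation law is then a limit of Dirac currents. The restrictions are
proved for all smooth backgrounds, and the existence statements locally for
analytic backgrounds.
\end{abstract}

\section{Introduction}

The motion of a small spinning body can be studied without knowing what the
body is made of. In the method of Mathisson and Papapetrou
\cite{Mathisson,Papapetrou}, the stress-energy and spin tensors are expanded in
multipoles around a line, and their conservation law becomes a set of world
line equations. These are necessary conditions. The method does not say which
of their solutions a given field can produce.

In Riemann-Cartan geometry, the multipole equations are well known
\cite{Yasskin,Nomura,Puetzfeld}. If the whole nonsymmetric stress-energy tensor
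is required to be a single pole, the Dirac spin is excluded algebraically
\cite{Nomura,Poplawski}. Vasili\'c and Vojinovi\'c \cite{VV} imposed the
single-pole form on the symmetric part and the spin tensor only. Their
equations allow a spinning Dirac particle, which is deflected by torsion but
not by curvature, and whose spin is undetermined when torsion is absent. They
then examined a free wave packet in flat space, and found that it loses its
spin in the zero-size limit. From this they inferred that Dirac point particles
are spinless in weak backgrounds, and suggested that the same might hold for
all massive point particles (see also \cite{VVletter,VVbranes}).

Two other approaches come close to this question. Geroch and Weatherall
\cite{GW} proved that small bodies are spinless and follow geodesics if their
stress-energy tensor is divergence-free and obeys the dominant energy
condition. The Dirac field violates the energy condition, and in the presence
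of torsion its stress-energy tensor has a divergence. The WKB method gives
geodesic rays, spin precession and their first corrections
\cite{Audretsch,Oancea}, but only for solutions of a prescribed form.

Our aim is to find all single-pole limits of exact Dirac solutions, with no
ansatz for the solutions and no expansion in curvature or torsion. The answer
depends on what is kept bounded in the limit.
\begin{itemize}
\item[(I)] \emph{Bounded energy norm.} The limits are exactly the spinless
particles on geodesics. The spin also vanishes for interacting fields of other
spins, under the corresponding bound.
\item[(II)] \emph{Bounded charge.} The limits are exactly those solutions of
the equations of \cite{VV} whose world line is a geodesic, and whose spin
vector is parallel transported and orthogonal to the velocity.
\item[(III)] \emph{No bound.} Every solution of the equations of \cite{VV} is a
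limit. More generally, so is every distributional solution of the conservation
law.
\end{itemize}
The restrictions in (I) and (II) hold in every smooth background. The existence
statements are local. They require a real-analytic metric in (II), and a
real-analytic metric and axial torsion in (III).

Thus, the geodesic motion inferred in \cite{VV} holds in arbitrarily strong
fields as soon as the charge is bounded, and (II) supplies the missing spin
equation. The suggested disappearance of spin is true under the bound in (I),
but false in general, already in flat space.

Section \ref{Limit} defines the limits and recalls the single-pole equations.
The restrictions in (I) and (II) are derived in section \ref{EOM}. In section
\ref{Packets} we construct exact wave packets, and in section \ref{Particle} we
prove that their superpositions give all the limits listed above. Section
\ref{Remarks} discusses the scope of the results.

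We use the signature $(-+++)$ and $\{\gamma^\mu,\gamma^\nu\}=-2g^{\mu\nu}$. In
an orthonormal frame, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and
$\bar\psi=\psi^\dagger\gamma^0$. The index $\alpha$ runs over $1,2,3$, and
other Greek indices over $0,1,2,3$. The Levi-Civita derivative is $\nabla_\mu$,
its coefficients are $\Gamma^\mu_{\nu\rho}$, and $\nabla=u^\mu\nabla_\mu$ along
a line with unit velocity $u^\mu$. Geodesics and parallel transport refer to
this connection unless another is named. The usual Sobolev spaces are denoted
by $H^N$.

\section{The single-pole limit}\label{Limit}

A minimally coupled Dirac field feels only the axial part of the contorsion. We
absorb a numerical factor in this part, call it $B_\mu$, and write the field
equation as
\begin{equation}\label{Dirac}
D\psi=m\psi,\qquad D\equiv i\gamma^\mu\nabla_\mu+B_\mu\gamma^\mu\gamma_5 .
\end{equation}
The operator $D$ is formally self-adjoint for the product
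$\int\bar\psi_1\psi_2$, taken with the metric volume element. The currents are
\[
\theta_{\mu\nu}=\Im\,\bar\psi\gamma_{(\mu}\nabla_{\nu)}\psi,\qquad
J^\mu=\bar\psi\gamma^\mu\gamma_5\psi,\qquad j^\mu=\bar\psi\gamma^\mu\psi .
\]
The spin tensor is dual to $J^\mu$. Up to normalization, the symmetric part of
the stress-energy tensor differs from $\theta_{\mu\nu}$ by a product of the
contorsion and the spin tensor. The variables of \cite{VV} are therefore single
poles precisely when $\theta$ and $J$ are.

On solutions, a change of the background changes the action
$\int\Re\,\bar\psi(D-m)\psi$ by
$\int[\frac12(\theta^{\mu\nu}-B^{(\mu}J^{\nu)})\delta g_{\mu\nu}+J^\mu\delta B_\mu]$.
Diffeomorphism invariance then gives the conservation law
\begin{equation}\label{Cons}
\nabla_\mu\big(\theta^{\mu\nu}+J^{[\mu}B^{\nu]}\big)=J^\mu\nabla^\nu B_\mu .
\end{equation}
We pair $(\theta,J)$ with test fields $(h,k)$ through
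$\int(\theta^{\mu\nu}h_{\mu\nu}+J^\mu k_\mu)$. In this language, (\ref{Cons})
says that $(\theta,J)$ annihilates
\begin{equation}\label{Gauge}
G\xi\equiv\big(\nabla_{(\mu}\xi_{\nu)},\;
B^\nu\nabla_{[\mu}\xi_{\nu]}+\xi^\nu\nabla_\nu B_\mu\big)
\end{equation}
for every smooth $\xi$ of compact support.

Let $\cM$ be a smooth, connected, embedded timelike line, and let $\delta_\cM$
be the distribution which integrates a test function over its proper time
$\tau$. A single pole is a nonzero pair
\begin{equation}\label{Pole}
\theta^{\mu\nu}=b^{\mu\nu}(\tau)\,\delta_\cM,\qquad J^\mu=s^\mu(\tau)\,\delta_\cM
\end{equation}
with smooth coefficients. Testing (\ref{Cons}) with fields $\xi$ that vanish on
$\cM$ shows that $b^{\mu\nu}+s^{[\mu}B^{\nu]}=u^\mu p^\nu$ for some vector
$p^\nu$. A general $\xi$ then determines $\nabla p$, and we obtain
\begin{equation}\label{VVeq}
b^{\mu\nu}=u^{(\mu}p^{\nu)},\qquad u^{[\mu}p^{\nu]}=s^{[\mu}B^{\nu]},\qquad
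\nabla p_\mu=s^\nu\nabla_\mu B_\nu .
\end{equation}
The middle equation is equivalent to
\begin{equation}\label{VValg}
s_\perp^{[\mu}B_\perp^{\nu]}=0,\qquad
p^\mu=Mu^\mu+(u\cdot B)s^\mu-(u\cdot s)B^\mu ,
\end{equation}
where $M(\tau)$ is a scalar and $\perp$ denotes projection by
$P_\perp^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$. Up to the normalization of $B$ and
$s$, these are the Dirac particle equations of \cite{VV}. For $s=0$, they
describe a constant mass $M\neq0$ on a geodesic.

We say that a pair $(\theta,J)$ is \emph{realized} in an open set if there are
smooth solutions $\psi_n$ of (\ref{Dirac}) in that set, with masses
$m_n\geq0$, whose currents converge to $(\theta,J)$ as distributions. The
background is fixed. The masses may be fixed too, but we do not demand it,
because a packet whose wavelength tends to zero at fixed mass approaches the
speed of light.

The realization has \emph{bounded charge} if $\psi_n$ is bounded in $L^2$ on
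compact sets. It has \emph{bounded energy norm} if
\begin{equation}\label{Enorm}
\int dx^0\,\big\|(1+m_n^2-\Delta)^{1/4}(f\psi_n)\big\|^2_{L^2(\R^3)}
\end{equation}
is bounded for every smooth cutoff $f$ supported in a chart with spacelike
slices $x^0={\rm const}$. Here $\Delta$ is the coordinate Laplacian of the
slices. For a free field, this norm amounts to the charge plus the energy, with
both signs of frequency counted positively. It is bounded for the wave packet
of \cite{VV}.

We shall also need the square of $D$. Since
$\{\gamma_\mu,\gamma_\nu\gamma_5\}=[\gamma_\mu,\gamma_\nu]\gamma_5$, we have
\begin{equation}\label{Square}
D^2=\hn^\mu\hn_\mu+\mbox{terms without derivatives},\qquad
\hn_\mu\equiv\nabla_\mu+\frac i2B^\nu[\gamma_\mu,\gamma_\nu]\gamma_5 .
\end{equation}
This is a form of Bismut's formula \cite{Bismut}. The matrix
$i[\gamma_\mu,\gamma_\nu]\gamma_5$ is a real multiple of
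$e_{\mu\nu\rho\sigma}[\gamma^\rho,\gamma^\sigma]$, where $e$ is the Levi-Civita
tensor. Hence $\hn$ is the spin lift of the metric connection
\begin{equation}\label{Hat}
\hn_\mu v_\rho=\nabla_\mu v_\rho\pm2e_{\mu\nu\rho\sigma}B^\nu v^\sigma ,
\end{equation}
the sign being a matter of orientation. It preserves $\gamma^\mu$, $\gamma_5$
and the Dirac product, and it has the same geodesics as $\nabla$.

\section{Equations of motion}\label{EOM}

In this section the background is any smooth one. We work near a point of
$\cM$, in coordinates for which $\cM$ is the $x^0$ axis, $\del_0$ is timelike,
and the slices $x^0={\rm const}$ are spacelike.

We start with bounded energy norm, where more general matter can be treated.
Let $\phi$ be a collection of tensor fields, and $\psi$ a collection of spinor
or spinor-tensor fields. Assume that the spin tensor satisfies
\begin{equation}\label{SpinBound}
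|\sigma|\leq C\big(|\phi||\del\phi|+|\phi|^2+|\psi|^2\big)
\end{equation}
with a fixed constant. This holds for minimally coupled kinetic terms which are
quadratic in the fields, of second order for $\phi$ and first order for $\psi$.
Masses and non-derivative interactions are arbitrary, as they do not enter
$\sigma$. Let $\cE$ be the time integral of
$\|\phi\|^2_{L^2}+\|\del\phi\|^2_{L^2}+\|\psi\|^2_{H^{1/2}}$ for the cut off
fields, and put $r=|\vec x|$. The Hardy and Kato inequalities in $\R^3$ read
\cite{Herbst}
\[
\int\frac{|\phi|^2}{r^2}\leq4\int|\vec\del\phi|^2,\qquad
\int\frac{|\psi|^2}{r}\leq\frac\pi2\int\big|(-\Delta)^{1/4}\psi\big|^2 .
\]
In a region where the cutoff equals one, they combine with the Cauchy-Schwarz
inequality to give
\begin{equation}\label{Tube}
\int_{r<\ell}|\sigma|\,d^4x\;\leq\;\ell\int\frac{|\sigma|}{r}\,d^4x\;\leq\;C\ell\,\cE .
\end{equation}
This resembles M{\o}ller's bound on the size of a rotating body \cite{Moller},
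but it concerns the spin separately from the orbital angular momentum.

If $\cE$ is bounded along a sequence, (\ref{Tube}) leaves no spin on $\cM$ in
the limit. The conservation law of the total currents then says that the
limiting stress-energy tensor is symmetric and divergence-free, which gives
(\ref{VVeq}) with $s=0$. We conclude that \emph{a single-pole limit of matter
obeying (\ref{SpinBound}), with bounded $\cE$, is spinless and moves on a
geodesic.} This includes Dirac fields of bounded energy norm. Under the same
bound, it also covers the bound states of Dirac and Maxwell fields left open in
\cite{VVletter}, since the Maxwell field does not contribute to $\sigma$.

Now we return to (\ref{Dirac}), and suppose only that (\ref{Pole}) is realized
with bounded charge. Nothing is known about the wavelengths present in
$\psi_n$, or their relation to $m_n$. To treat all of them together, we add a
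flat spacelike coordinate $y$ and put $\Psi_n=e^{im_ny}\psi_n$. These fields
obey equations which do not depend on $n$:
\[
(D+i\del_y)\Psi_n=0,\qquad P\Psi_n=0,\qquad P\equiv D^2+\del_y^2 .
\]
Along a subsequence, $m_n\to m_\infty\in[0,\infty]$ and $\psi_n$ has a weak
local $L^2$ limit $\psi$. The weak limit $\Psi$ of $\Psi_n$ is
$e^{im_\infty y}\psi$ if $m_\infty$ is finite, and zero otherwise.

We use the existence theorem for microlocal defect measures
\cite{Gerard,Tartar}. (Related measures were applied to the flat space Dirac
equation in \cite{GMMP}.) It states that, along a further subsequence, there is
a matrix-valued Radon measure $W$ on the bundle of rays of nonzero covectors
$(q_\mu,q_y)$ such that
\begin{equation}\label{Defect}
\lim_n\int\bar\Psi_nA\Psi_n=\int\bar\Psi A\Psi+\int\tr(a\,dW).
\end{equation}
Here $A$ is any classical pseudodifferential operator of order zero with
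compactly supported kernel, and $a$ is its principal symbol. Four properties of
$W$ follow.
\begin{itemize}
\item[(a)] $W$ is invariant under translations of $y$, because these multiply
$\Psi_n$ and $\Psi$ by constant phases.

\item[(b)] Take $A=A'(D+i\del_y)$ and $A=(D+i\del_y)A'$, with $A'$ of order
$-1$. This gives
\[
(\gamma\cdot q+q_y)W=W(\gamma\cdot q+q_y)=0 .
\]
Hence $q\cdot q+q_y^2=0$ on the support of $W$, so that $q$ is nonzero and
causal there.

\item[(c)] Take for $A$ a function times $\gamma^\mu\gamma_5$. The current of
$\Psi$ is locally integrable and gives no weight to $\cM\times\R$. Therefore
$s^\mu d\tau\,dy$ is the projection to the base of the part of
$\tr(\gamma^\mu\gamma_5W)$ which lies over $\cM\times\R$.

\item[(d)] Let $A$ have order $-1$ and principal symbol $a$. Let $X$ generate
the geodesic flow,
\[
Xx^\mu=q^\mu,\qquad Xy=q_y,\qquad
Xq^\mu=-\Gamma^\mu_{\nu\rho}q^\nu q^\rho,\qquad Xq_y=0,
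\]
and write $\hn_\mu=\del_\mu+\widehat\Gamma_\mu$ on spinors. By (\ref{Square}),
$[P,A]$ has order zero and principal symbol $2i\widehat Xa$, where
$\widehat Xa=Xa+q^\mu[\widehat\Gamma_\mu,a]$. Self-adjointness gives
$\int\bar\Psi_l[P,A]\Psi_n=0$ for all $l,n$. Taking weak limits, first in $l$
and then in $n$, gives the same identity for $\Psi$. Thus (\ref{Defect}) yields
\begin{equation}\label{Transport}
\int\tr(\widehat Xa\;dW)=0 .
\end{equation}
\end{itemize}

First we locate the part of $W$ over the world line. On the support of $W$ we
have $q^0\neq0$, and $V=X/q^0$ is a vector field on the ray bundle. Insert in
(\ref{Transport}) a constant matrix times $f/q^0$, where $f$ is a scalar test
function. We find $|\int Vf\,dW|\leq C\sup|f|$ for $f$ supported in a fixed
compact set. Given a smooth real function $F$, choose
$f=\epsilon\beta(F/\epsilon)f_0$, where $f_0$ is a test function, $\beta$ has
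compact support, and $\beta'(0)=1$. The limit $\epsilon\to0$ gives
\[
\int_{F=0}f_0\,VF\;dW=0 .
\]
So $VF=0$ almost everywhere on $\{F=0\}$, with respect to the total variation
of $W$.

For $F=x^\alpha$, this says that $q^\alpha=0$ almost everywhere over $\cM$. For
$F=q^\alpha/q^0$, it then says that $\Gamma^\alpha_{00}=0$ almost everywhere
over $\cM$. The last condition means that the acceleration vanishes. By (c),
$s=0$ on the open part of $\cM$ where the acceleration is nonzero.

Next, let $I$ be an interval on which $s\neq0$. We have just seen that it is
geodesic, and that $q$ is proportional to $u$ over it. By (b), the part of $W$
over $I\times\R$ is carried by the four sheets $(q,q_y)=(\pm u,\pm1)$. Each
sheet consists of orbits of $V$. Locally, it is the zero set of the transverse
coordinates of a flow box for $V$ with the variable $y$ omitted. These
coordinates are annihilated by $X$. Multiplying $a$ by a cutoff in them, and
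shrinking the cutoff, shows that (\ref{Transport}) holds for the restriction of
$W$ to each sheet.

Near a sheet, choose $a=|q_y|^{-1}\chi(y)f_\mu(x)\gamma^\mu\gamma_5$. On the
sheet,
\[
\widehat Xa=\big(\pm\chi\,\hn f_\mu\pm\chi'f_\mu\big)\gamma^\mu\gamma_5 ,
\qquad \hn\equiv u^\mu\hn_\mu .
\]
The term with $\chi'$ integrates to zero by (a), and hence so does the first.
Adding the sheets and using (c), we find $\int s^\mu\hn f_\mu\,d\tau=0$.

Furthermore, the second identity in (b) gives
$\tr(\gamma\cdot q\,\gamma_5W)=-q_y\tr(\gamma_5W)$. The first identity, after
anticommuting $\gamma_5$, gives the same with the opposite sign. This trace
therefore vanishes. Altogether,
\begin{equation}\label{Precess}
\nabla u^\mu=0,\qquad\hn s^\mu=0,\qquad u\cdot s=0
\end{equation}
wherever $s\neq0$. The length of $s$ is then constant on each component of
$\{s\neq0\}$, so such a component is closed as well as open. Either $s\equiv0$,
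or (\ref{Precess}) holds on all of $\cM$.

The precession law in (\ref{Precess}) is the one known from the WKB
approximation \cite{Audretsch}. Here it holds for arbitrary solutions, and the
single-pole form of $\theta$ has not yet been used. That form gives
(\ref{VValg}), which makes $u$, $s$ and $B$ linearly dependent and removes the
last term of (\ref{Hat}). Substituting in (\ref{VVeq}), we arrive at the
result. \emph{In any smooth background, a single pole realized with bounded
charge satisfies}
\begin{subequations}\label{Result}
\begin{itemize}
\item \emph{the world line and spin equations}
\begin{equation}
\nabla u^\mu=0,\qquad\nabla s^\mu=0,\qquad u\cdot s=0,
\end{equation}
\item \emph{the stress-energy formula, with a constant $M_0$,}
\begin{equation}
b^{\mu\nu}=(M_0-s\cdot B)\,u^\mu u^\nu+(u\cdot B)\,u^{(\mu}s^{\nu)},
\end{equation}
\item \emph{the conditions on the torsion along the line}
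\begin{equation}\label{Balance}
s^{[\mu}B_\perp^{\nu]}=0,\qquad
P_\perp^{\mu\rho}s^\nu\nabla_\rho B_\nu=s^\mu\frac{d}{d\tau}(u\cdot B).
\end{equation}
\end{itemize}
\end{subequations}
Conversely, (\ref{Result}) implies (\ref{VVeq}). The spinless case is included.

The same argument shows what a spinning realization of bounded charge must look
like. Its masses must tend to infinity. Otherwise, $\del_y\Psi_n$ is locally
bounded in $L^2$ along a subsequence, $W$ is carried by $q_y=0$, and the four
sheets have no weight.

It must also contain an unbounded amount of negative energy. To see this,
expand $f\psi_n$ in the modes $e^{-iEx^0}$, with coefficients
$c_n(E,\vec x)$, and take the timelike frame vector $e_0$ along $\del_0$.
Testing $\theta_n(e_0,e_0)$ against $f^2$ times a suitable fixed positive
function gives $\int E|c_n|^2+O(1)$. This is bounded because $\theta_n$
converges. If $\int_{E<0}|E||c_n|^2$ were also bounded, so would be
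$\int|E||c_n|^2$. Where $f\neq0$, the measure $W$ would then be carried by
$q_0=0$. Since $\del_0$ is timelike, (b) would give $W=0$, and so $s=0$.

\section{The wave packets}\label{Packets}

We turn to the construction of limits. Fix a point of spacetime, and choose
coordinates centred there in which $g_{\mu\nu}(0)=\eta_{\mu\nu}$. A change of
the unit of length replaces the background by $g_{\mu\nu}(\rho x)$ and
$\rho B_\mu(\rho x)$. As $\rho\to0$, these tend to $\eta_{\mu\nu}$ and $0$ with
all derivatives on $|x|\leq10$, where $|x|$ is the Euclidean norm. We take
$\rho$ small but fixed, and denote the ball $|x|<1$ by $\Omega$. This only
selects a neighbourhood of the point, and no term in the field equation is
neglected.

Let $c$ be a timelike geodesic through $\Omega$, and let $n^\mu$ be a
$\hn$-parallel unit vector orthogonal to it. There is a $\hn$-parallel spinor
$\chi$ along $c$ with
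\[
-\gamma\cdot u\,\chi=\chi,\qquad\bar\chi\gamma^\mu\chi=u^\mu,\qquad
\bar\chi\gamma^\mu\gamma_5\chi=n^\mu .
\]
Indeed, at one point we take the rest frame spinor polarized along $n$, and
$\hn$ preserves all three relations.

The operator $D^2-m^2$ has scalar principal part, so the standard Gaussian beam
construction applies \cite{Ralston}. It provides a complex phase $S$ with the
following properties. On $c$, we have $\Im S=0$ and $\del_\mu S=u_\mu$. The
Hessian of $\Im S$ transverse to $c$ is positive definite, and
$g^{\mu\nu}\del_\mu S\del_\nu S+1$ vanishes on $c$ to any prescribed order. It
also provides amplitudes $a_l$, supported in a thin tube around $c$, which
solve the transport equations to any prescribed order on $c$. By
(\ref{Square}), the first of these is $2\hn a_0+(\nabla^\mu\nabla_\mu S)a_0=0$.
We can therefore take $a_0$ to be a nowhere vanishing scalar multiple of $\chi$
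on $c$. With a finite sum over $l$, put
\[
\psi^{\rm app}=\frac{m^{3/4}}{2m}(D+m)\Big(e^{imS}\sum_lm^{-l}a_l\Big).
\]
Its leading amplitude is $\frac12(1-\gamma\cdot\del S)a_0$, which equals $a_0$
on $c$. For any given $L$, the orders can be chosen so that
$(D-m)\psi^{\rm app}=O(m^{-L})$ in $H^1(|x|<4)$.

This error is removed by solving the inhomogeneous Dirac equation with zero
data at $x^0=0$. We solve it in the region $|\vec x|+2|x^0|<3$, which contains
$\overline\Omega$ and has spacelike boundary. The $L^2$ estimate is uniform in
$m$, since the mass term drops out of the charge balance. One differentiation
costs at most a factor of $m$. The correction is thus $O(m^{1-L})$ in $H^1$,
and for large $L$ its contribution to the currents tends to zero in $L^1$. We
denote the resulting exact solution by $\psi_{c,n}$.

Its currents in $\Omega$ are found by Laplace's method. Use transverse
coordinates in which $2\Im S=|\vec x|^2$. The currents $j$, $J$ and $\theta/m$
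of $\psi^{\rm app}$ are then $m^{3/2}e^{-m|\vec x|^2}$ times polynomials in
$1/m$ with smooth coefficients. Multiply by a test field $f$, and expand to
second order in $\vec x$. The linear terms integrate to zero, the quadratic
terms are of order $1/m$, and the remainder is $O(m^{-3/2})\|f\|_{C^3}$. The
three leading terms are $u\delta_c$, $n\delta_c$ and $uu\delta_c$, multiplied
by one and the same positive function of $\tau$. This function is constant
because $j$ is conserved, and we normalize it to one. Hence
\begin{equation}\label{Beam}
j^\mu=u^\mu\delta_c+o(1),\qquad J^\mu=n^\mu\delta_c+o(1),\qquad
\theta^{\mu\nu}=m\,u^\mu u^\nu\delta_c+\vartheta^{\mu\nu}_{c,n}+o(1).
\end{equation}
Here $\vartheta_{c,n}$ is a distribution of order at most two, supported on $c$
and independent of $m$. Its form will not be needed. The errors tend to zero in
the norm dual to $C^3$, and so in $H^{-N}(\Omega)$ for every $N\geq6$.

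Packets of negative energy are obtained by charge conjugation. In a Majorana
representation, the matrices $\gamma^\mu$ and $\gamma_5$ are imaginary and $D$
is real. The complex conjugate $\psi^*$ of a solution is again a solution, with
the same mass. Since $\gamma^0\gamma^\mu$ is real and
$\gamma^0\gamma^\mu\gamma_5$ is imaginary, the currents of $\psi^*$ are
$-\theta$, $-J$ and $+j$.

When packets are added, their interference terms have phases with nonnegative
imaginary part $\Im S_1+\Im S_2$. This vanishes only where the geodesics meet.
At such a point, the differential of the phase is $\pm(u_1-u_2)$ for packets of
the same sign of energy, and $\pm(u_1+u_2)$ for opposite signs. It is nonzero
if the geodesics are distinct or the signs are opposite. In these cases the
nonstationary phase estimate \cite[Theorem 7.7.1]{Hormander} bounds the
integrals by $Cm^{-3}\|f\|_{C^3}$. Their prefactors are at most of order
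$m^{5/2}$, so the interference terms tend to zero in the same norm.

We now have two elementary solutions. The first is
$\sqrt{|M|/m}\;\psi_{c,n}$ for $M>0$, and its conjugate for $M<0$. As
$m\to\infty$,
\begin{equation}\label{Dust}
(\theta,J)\to(Mu^\mu u^\nu\delta_c,\;0).
\end{equation}
We call it a \emph{mass packet}. Its squared $L^2$ norm is $O(1/m)$ and its
squared $H^1$ norm is $O(m)$, so (\ref{Enorm}) is bounded by interpolation.
Thus \emph{every spinless particle on a geodesic is locally realized with
bounded energy norm, in any smooth background.} This completes (I).

For the second, let $s=|s|n$ be a nonzero solution of (\ref{Precess}) along
$c$, and take the \emph{spin packet}
$\sqrt{|s|/2}\,(\psi_{c,n}+\psi^*_{c,-n})$. The terms of order $m$ in
(\ref{Beam}) cancel, while the spins add:
\begin{equation}\label{Pair}
(\theta,J)\to(\theta_{c,s},\;s^\mu\delta_c),\qquad
j^\mu\to|s|u^\mu\delta_c,\qquad
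\theta_{c,s}\equiv\tfrac12|s|(\vartheta_{c,n}-\vartheta_{c,-n}).
\end{equation}
The limit obeys (\ref{Cons}), as every limit of Dirac currents does. It is a
spinning object of zero size and finite charge, but $\theta_{c,s}$ need not be
a single pole. We shall remove its higher multipoles by adding mass packets.

\section{The Dirac particle}\label{Particle}

Let the metric and the coordinates be real-analytic. To find what can be
approximated by packets, we determine the test fields which annihilate all of
them. The argument uses two ideas from tomography: analytic continuation in the
direction of the rays, as in the limited angle problem \cite{Natterer}, and a
perturbation of the Fourier transform in the manner of Stefanov and Uhlmann
\cite{SU}. Related support theorems are known for Riemannian geodesics
\cite{KS} and for light rays \cite{Stefanov}.

Fix $N\geq6$. Suppose that a symmetric tensor $h\in H^N_0(\Omega)$, extended by
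zero, satisfies
\begin{equation}\label{Ray}
\int_ch_{\mu\nu}u^\mu u^\nu\,d\tau=0
\quad\mbox{for every timelike geodesic }c .
\end{equation}
We shall show that $h$ is a symmetrized gradient. In this argument, dots denote
Euclidean products, $\|\cdot\|$ is the $L^2$ norm, and $\epsilon$ stands for
constants which tend to zero with $\rho$, independently of $h$ and $N$.

The first step extends (\ref{Ray}) to all directions. For a Euclidean unit
vector $\omega$, write $w=w'+t\omega$ with $w'\cdot\omega=0$. Map $w$ to the
point with affine parameter $t$ on the geodesic which starts at $w'$ with
velocity $\omega$. On $|w|\leq5$, this map tends to the identity with all
derivatives in $(w,\omega)$ as $\rho\to0$. For small $\rho$, it has an inverse
$w_\omega(x)$ on $|x|<4$, analytic in $(x,\omega)$. Let $v_\omega(x)$ be the
tangent field of these geodesics. For $\zeta\cdot\omega=0$, define
\begin{equation}\label{F}
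F(\omega,\zeta)=\int e^{-i\zeta\cdot w_\omega(x)}\,
h_{\mu\nu}v_\omega^\mu v_\omega^\nu\,\det\frac{\del w_\omega}{\del x}\;d^4x .
\end{equation}
The exponential is constant on each geodesic. If $\omega$ is close to $\del_0$,
the geodesics are timelike, and (\ref{Ray}) gives $F=0$. But $F$ is analytic on
the connected manifold $\{|\omega|=1,\ \zeta\cdot\omega=0\}$, because $h$ has
compact support. Hence $F$ vanishes identically.

The second step is an estimate for any $h\in L^2(\Omega)$ with $F\equiv0$.
Identify $\R^4$ with the quaternions, and put $\omega(\zeta)=Q\zeta/|\zeta|$,
where $Q$ is a fixed imaginary unit quaternion. Then
$\zeta\cdot\omega(\zeta)=0$. Let $\beta(\zeta)$ be smooth for $\zeta\neq0$ and
homogeneous of degree zero. Let $f$ be a cutoff supported in $|x|<4$ and equal
to one on $|x|\leq3$. We multiply $F(\omega(\zeta),\zeta)=0$ by
$f(x')\beta(\zeta)e^{i\zeta\cdot w_\omega(x')}$ and integrate over $\zeta$. The
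total phase is $(x'-x)\cdot\zeta'$, with
\[
\zeta'_\mu=\zeta_\nu\int_0^1\del_\mu w^\nu_\omega\big(x+t(x'-x)\big)\,dt .
\]
The map $\zeta\mapsto\zeta'$ is homogeneous of degree one, and its derivative
is uniformly close to the identity. It is therefore a diffeomorphism of
$\R^4\setminus\{0\}$. Changing variables gives
\begin{equation}\label{PDO}
\iint e^{i(x'-x)\cdot\zeta'}a^{\mu\nu}(x',x,\zeta')\,h_{\mu\nu}(x)\,d^4x\,d^4\zeta'=0 .
\end{equation}
After inserting a factor $f(x)$, the amplitude $a^{\mu\nu}$ differs from
$f(x')f(x)(\beta\omega^\mu\omega^\nu)(\zeta')$ by at most $\epsilon$ in the
$C^9$ norm in $(x',x)$, uniformly in $\zeta'$.

The difference defines an operator of norm $\epsilon$ on $L^2$. Indeed, its
Fourier transform in $(x',x)$ is bounded by $\epsilon(1+|\lambda|)^{-9}$, which
is integrable over $\lambda\in\R^8$. For each $\lambda$, the operator is a
Fourier multiplier placed between two phase factors. The same representation
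justifies the $\zeta$-integration: one inserts $e^{-\delta|\zeta|^2}$, whose
$(x',x)$ derivatives at fixed $\zeta'$ are uniformly bounded, and lets
$\delta\to0$ by dominated convergence. Thus (\ref{PDO}) shows that the inverse
Fourier transform of $\beta\,\hat h_{\mu\nu}\omega^\mu\omega^\nu$ has norm at
most $\epsilon\|h\|$ on $|x|<3$.

The three basic quaternions $Q_a$ give an orthonormal basis
$\omega_a(\zeta)$ of the hyperplane orthogonal to $\zeta$. Using also
$(Q_a+Q_b)/\sqrt2$ for $a\neq b$, we control every
$\beta\,\hat h(\omega_a,\omega_b)$. Let $h^T$ be the tensor whose Fourier
transform is
$\sum_{a,b}\hat h(\omega_a,\omega_b)\,\omega_a\otimes\omega_b$. Finitely many
choices of $\beta$ give
\begin{equation}\label{Est}
\|h^T\|_{L^2(|x|<3)}\leq\epsilon\|h\| .
\end{equation}

The third step removes the longitudinal part. In Fourier space one reads off
$h-h^T=\del_{(\mu}\xi'_{\nu)}$, with $|\hat\xi'|\leq C|\hat h|/|\zeta|$, so that
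$\xi'\in H^1(\R^4)$. On the shell $1<|x|<3$, we have
$\del_{(\mu}\xi'_{\nu)}=-h^T$. Korn's inequality \cite{DL} bounds the $H^1$
norm of a field on a bounded, connected, smooth domain by the $L^2$ norm of its
symmetrized gradient, modulo infinitesimal rigid motions. For fields in
$H^1_0$, no rigid motion is needed.

After subtracting a rigid motion, $\xi'$ therefore has $H^1$ norm at most
$\epsilon\|h\|$ on the shell. Extend it from the shell into $\Omega$ with a
bound of the same kind, and subtract the extension from $\xi'$. This leaves
$\xi\in H^1_0(\Omega)$ with $\|h-\del_{(\mu}\xi_{\nu)}\|\leq\epsilon\|h\|$, and
hence with $\|\xi\|_{H^1}\leq C\|h\|$. The Christoffel symbols are of size
$\epsilon$, so for small $\rho$
\begin{equation}\label{Half}
\|h-\nabla_{(\mu}\xi_{\nu)}\|\leq\tfrac12\|h\| .
\end{equation}

The tensors $\nabla_{(\mu}\xi_{\nu)}$ with $\xi\in H^1_0(\Omega)$ form a closed
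subspace of $L^2(\Omega)$, again by Korn's inequality. They all have
$F\equiv0$, since $v^\mu v^\nu\nabla_\mu\xi_\nu$ is a total derivative along
the geodesics. By (\ref{Half}), a tensor with $F\equiv0$ which is orthogonal to
this subspace must vanish. So the original $h$ equals
$\nabla_{(\mu}\xi_{\nu)}$ for some $\xi\in H^1_0(\Omega)$. This equation
persists across $\del\Omega$ when $\xi$ is extended by zero, and its symbol is
injective. Elliptic regularity then gives the conclusion: \emph{the condition
(\ref{Ray}) implies $h_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}$ with
$\xi\in H^{N+1}_0(\Omega)$.}

There is a similar statement for the spin. Assume for the moment that $B$ is
analytic too. Let $k\in H^N_0(\Omega)$ satisfy
\begin{equation}\label{RaySpin}
\int_ck_\mu s^\mu\,d\tau=0
\quad\mbox{for all timelike }c\mbox{ and all }s\mbox{ obeying (\ref{Precess})}.
\end{equation}
In (\ref{F}), replace $h_{\mu\nu}v^\mu v^\nu$ by $k_\mu s^\mu$. Here $s$ is
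$\hn$-parallel along the geodesics, with initial value
$Z^{\mu\nu}g_{\nu\sigma}(w')\omega^\sigma$ for a constant antisymmetric matrix
$Z$. This field is analytic in $(x,\omega)$ and $g$-orthogonal to $v_\omega$.
The first two steps apply unchanged, and control
$\beta\,\hat k_\mu Z^{\mu\nu}\eta_{\nu\sigma}\omega^\sigma$.

As $Z$ runs through a basis, the vectors $Z\eta\omega$ span the hyperplane
$\eta$-orthogonal to $\omega$. The hyperplanes for $\omega_1$ and $\omega_2$
are distinct, and together span $\R^4$. Each component of $\hat k$ is thus a
finite sum of controlled expressions, with smooth coefficients $\beta$ supplied
by a left inverse. We obtain $\|k\|\leq\epsilon\|k\|$. For small $\rho$,
\emph{the condition (\ref{RaySpin}) implies $k=0$.}

We can now assemble the particle. Let $\cC$ be the closed space of pairs in
$H^{-N}(\Omega)$ which obey (\ref{Cons}). By continuity, its elements
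annihilate $G\xi$ for all $\xi\in H^{N+1}_0(\Omega)$. If
$h\in H^N_0(\Omega)$ annihilates all the limits (\ref{Dust}), it satisfies
(\ref{Ray}), and so it annihilates every divergence-free tensor. By the
Hahn-Banach theorem, every divergence-free symmetric tensor in
$H^{-N}(\Omega)$ is a norm limit of finite sums
\begin{equation}\label{Sums}
\sum_iM_i\,u_i^\mu u_i^\nu\,\delta_{c_i},\qquad M_i\in\R .
\end{equation}

Let $\cC_0\subset\cC$ be the subspace in which $J$ is a finite sum
$\sum_as_a\delta_{c_a}$ of solutions of (\ref{Precess}) on distinct timelike
geodesics. For $(\theta,J)\in\cC_0$, the tensor
$\theta-\sum_a\theta_{c_a,s_a}$ is divergence-free, because (\ref{Cons}) is
linear. Approximate it within $1/n$ by a sum (\ref{Sums}). The terms of this
sum depend continuously on their geodesics, so we may take the $c_i$ distinct
from each other and from the $c_a$.

Now add the spin packets on the $c_a$ and the mass packets on the $c_i$, all
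with the same mass $m$. The sum is one exact solution of (\ref{Dirac}), and its
interference terms disappear as $m\to\infty$. Choose $m=m_n\geq n$ so large
that its currents are within $2/n$ of $(\theta,J)$, and that the mass packets
have total $L^2$ norm below $1/n$. The resulting sequence realizes $(\theta,J)$
with bounded charge. Only the analyticity of the metric has been used.

Every solution of (\ref{Result}) belongs to $\cC_0$. Thus, \emph{if the metric
is analytic, every solution of (\ref{Result}) is realized with bounded charge
near each point of its world line.} The charge current converges to
$|s|u^\mu\delta_\cM$, so the field itself concentrates on the line in the $L^2$
sense. This completes (II).

Finally, let $B$ be analytic, and let $(h,k)\in H^N_0(\Omega)$ annihilate
$\cC_0$. Since $\cC_0$ contains the pairs (\ref{Dust}), we have
$h=\nabla_{(\mu}\xi_{\nu)}$ with $\xi\in H^{N+1}_0(\Omega)$. The difference
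$(h,k)-G\xi=(0,k')$ still annihilates $\cC_0$, and in particular the pairs
(\ref{Pair}). Hence $k'$ obeys (\ref{RaySpin}) and vanishes. So $(h,k)=G\xi$
annihilates the whole of $\cC$, which means that $\cC_0$ is dense in $\cC$. A
diagonal sequence now realizes any element of $\cC$.

Every distribution defined near $\overline\Omega$ lies in some
$H^{-N}(\Omega)$, and our choice of $\Omega$ does not depend on $N$. We have
proved (III): \emph{if $g$ and $B$ are analytic, every point has a
neighbourhood in which all distributional solutions of the conservation law
(\ref{Cons}) are realized by the Dirac field.}

Two examples show that the three cases are different. In a torsionless analytic
spacetime, take a timelike geodesic, a constant $M_0$, and a nonzero parallel
vector $s$ orthogonal to the geodesic. The pair
\[
\theta^{\mu\nu}=M_0u^\mu u^\nu\delta_\cM,\qquad J^\mu=s^\mu\delta_\cM
\]
solves (\ref{Result}). It is realized with bounded charge, but not with bounded
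energy norm. This is a Dirac point particle which keeps its spin and feels no
spin-curvature force. It does not contradict \cite{Nomura,Poplawski}, because
the antisymmetric part of its stress-energy tensor contains a derivative of
$\delta_\cM$.

With torsion, take $s^\mu=\kappa B^\mu$ for a constant $\kappa\neq0$. The
equations (\ref{VVeq}) reduce to $p^\mu=Mu^\mu$ and
\[
\nabla(Mu_\mu)=\frac\kappa2\,\del_\mu(B^\nu B_\nu).
\]
For $M\neq0$, this is a regular system of ordinary differential equations. Its
solutions accelerate wherever $B^\nu B_\nu$ has a gradient orthogonal to $u$.
In an analytic background they are realized, but never with bounded charge.

\section{Concluding remarks}\label{Remarks}

We have compared the single-pole equations of \cite{VV} with the limits of
exact Dirac solutions. When only the convergence of the stress-energy and spin
tensors is required, these equations are complete: in an analytic background,
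the Dirac equation adds no local condition to them. By (III), the same is true
for the higher multipole equations, and for strings and membranes with totally
antisymmetric spin tensor.

A bound on the charge makes the motion geodesic in every smooth background.
Torsion then decides where a spinning point particle can exist, through the
conditions (\ref{Balance}), but it never deflects one. A bound on the energy
norm removes the spin altogether, at the rate (\ref{Tube}). This accounts for
the wave packet of \cite{VV}, and requires neither weak fields nor a relation
between the flows of energy and charge.

Our results concern a classical commuting Dirac field in a prescribed
background. The spinning limits use a cancellation between positive and
negative energies, which at bounded charge was shown to be unavoidable. They
should not be read as states of a quantized electron. Two questions remain
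open. We have constructed the spinning single poles only locally, and we do not
know whether analyticity, which enters solely through the continuation of
(\ref{F}), can be dropped.

\begin{thebibliography}{99}
\bibitem{Mathisson} M. Mathisson, Acta Phys. Polon. {\bf 6} (1937) 163.
\bibitem{Papapetrou} A. Papapetrou, Proc. Roy. Soc. Lond. {\bf A 209} (1951) 248.
\bibitem{Yasskin} P. B. Yasskin and W. R. Stoeger, Phys. Rev. {\bf D 21} (1980) 2081.
\bibitem{Nomura} K. Nomura, T. Shirafuji and K. Hayashi, Prog. Theor. Phys. {\bf 86} (1991) 1239.
\bibitem{Puetzfeld} D. Puetzfeld and Y. N. Obukhov, Phys. Rev. {\bf D 90} (2014) 084034.
\bibitem{Poplawski} N. J. Pop{\l}awski, \emph{Nonsingular Dirac particles in spacetime with torsion}, arXiv:0910.1181.
\bibitem{VV} M. Vasili\'c and M. Vojinovi\'c, \emph{Zero-size objects in Riemann-Cartan spacetime}, arXiv:0807.0596.
\bibitem{VVletter} M. Vasili\'c and M. Vojinovi\'c, \emph{Dirac particle in gravitational field}, arXiv:0806.3228.
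\bibitem{VVbranes} M. Vasili\'c and M. Vojinovi\'c, \emph{Spinning branes in Riemann-Cartan spacetime}, arXiv:1010.1861.
\bibitem{GW} R. Geroch and J. O. Weatherall, \emph{The motion of small bodies in space-time}, arXiv:1707.04222.
\bibitem{Audretsch} J. Audretsch, Phys. Rev. {\bf D 24} (1981) 1470.
\bibitem{Oancea} M. A. Oancea and A. Kumar, \emph{Semiclassical analysis of Dirac fields on curved spacetime}, arXiv:2212.04414.
\bibitem{Bismut} J.-M. Bismut, Math. Ann. {\bf 284} (1989) 681.
\bibitem{Herbst} I. W. Herbst, Commun. Math. Phys. {\bf 53} (1977) 285.
\bibitem{Moller} C. M{\o}ller, \emph{The Theory of Relativity}, Oxford University Press, 1972.
\bibitem{Gerard} P. G\'erard, \emph{Microlocal defect measures}, Commun. Partial Diff. Eq. {\bf 16} (1991) 1761.
\bibitem{Tartar} L. Tartar, Proc. Roy. Soc. Edinburgh {\bf A 115} (1990) 193.
\bibitem{GMMP} P. G\'erard, P. A. Markowich, N. J. Mauser and F. Poupaud, Commun. Pure Appl. Math. {\bf 50} (1997) 323.
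\bibitem{Ralston} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. {\bf 23} (1982) 206.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Natterer} F. Natterer, \emph{The Mathematics of Computerized Tomography}, Wiley, 1986.
\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Rigidity for metrics with the same lengths of geodesics}, Math. Res. Lett. {\bf 5} (1998) 83.
\bibitem{KS} V. Krishnan and P. Stefanov, \emph{A support theorem for the geodesic ray transform of symmetric tensor fields}, arXiv:0803.3062.
\bibitem{Stefanov} P. Stefanov, \emph{Support theorems for the light ray transform on analytic Lorentzian manifolds}, arXiv:1504.01184.
\bibitem{DL} G. Duvaut and J.-L. Lions, \emph{Inequalities in Mechanics and Physics}, Springer, 1976.
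\end{thebibliography}

\end{document}
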